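\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[left=3.1cm,right=3.1cm,top=3.2cm,bottom=3.2cm]{geometry}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Pro}{Proposition}[section]
\newtheorem{Rek}{Remark}[section]
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\d{\mathrm{d}}

\title{\bf A short proof of uniqueness for the logarithmic Schr\"odinger equation with general potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of C.~Zhang and L.~Zhang that
\[
-\Delta u+(V+\delta a)u=(1+\delta b)u\log u^2\quad\mbox{in }\R^N,\qquad N\geq2,
\]
has exactly one positive radial solution for small $\delta\geq0$. The potential may be singular at the origin and repulsive at infinity, and all the original hypotheses are kept. After a Liouville transformation, every solution is strictly more log-concave than a Gaussian. The difference of the logarithmic derivatives of two solutions then solves a linear equation that obeys the maximum principle. The same linear equation gives radial nondegeneracy. Neither shooting nor the counting of intersections is used.
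\end{abstract}

\vspace{4mm}\noindent{\bf Keywords:} Logarithmic nonlinearity; Uniqueness and nondegeneracy; Log-concavity; Maximum principle

\vspace{4mm}\noindent{\bf AMS} Subject Classification: 35A02, 35B50, 35J61, 35Q55.

\section{Introduction}

This paper concerns positive radial solutions of
\begin{equation}\label{P1}
-\Delta u+V(|x|)u=u\log u^2,\quad u\in H^1(\R^N),\quad N\geq2.
\end{equation}
They are the profiles of standing waves in the nonlinear wave mechanics of Bia{\l}ynicki-Birula and Mycielski \cite{BM}.

For $V=0$, the Gausson $e^{(N-|x|^2)/2}$ is a solution. Its uniqueness follows from Serrin--Tang \cite{ST} and d'Avenia--Montefusco--Squassina \cite{dMS} when $N\geq3$. Troy \cite{Troy} proved it for $N\leq9$ by means of energy and Riccati estimates. Recently Liu--Sun--Zou \cite{LSZ} classified all radial bound states for $V=0$ by shooting. General potentials were treated by Zhang and Zhang \cite{ZZ}, who adapted the method that Kabeya--Tanaka \cite{KT} and Byeon--Oshita \cite{BO} had developed for power nonlinearities. Our aim is a simpler proof of their uniqueness theorem.

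As in \cite{ZZ}, we include a perturbation of size $\delta\geq0$:
\begin{equation}\label{Pd}
-\Delta u+V_\delta u=Bu\log u^2,\quad u\in H^1(\R^N),\qquad V_\delta:=V+\delta a,\quad B:=1+\delta b.
\end{equation}
The equation is understood in the sense of distributions. With
\[
G(r):=V(r)+\frac{(N-1)(N-3)}{4r^2}+(N-1)\log r,
\]
the hypotheses of \cite{ZZ} are the following.
\begin{enumerate}
\item[(Vab)] $a\in C^2(\R^N)$ and $b\in C^3(\R^N)$ are radial and compactly supported, $b\geq0$, and $b=1$ near $0$.
\item[(V1)] $V\in C^2((0,\infty))$, $V(|x|)\in L^q_{loc}(\R^N)$ with $q>N$, and $\liminf_{r\to\infty}V(r)/\log r>1-N$.
\item[(V2)] For $N=2,3$: $G'>0$ in $(0,\infty)$ and $\liminf_{r\to0^+}G'(r)>0$. For $N\geq4$: $\limsup_{r\to0^+}r^3G'(r)<0$, and $r^3G'(r)$ has exactly one zero in $(0,\infty)$, which is simple.
\end{enumerate}
By (V1), $G(r)\to+\infty$ as $r\to\infty$, and we can choose $\theta>1-N$ such that $V(r)-\theta\log r$ is bounded below for large $r$. For any such $\theta$, we look for $u\in C^1([0,\infty))\cap C^2((0,\infty))$ with
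\begin{equation}\label{P3}
\left\{
\begin{aligned}
&u''+\frac{N-1}{r}u'-V_\delta u+Bu\log u^2=0,\quad u>0\quad\mbox{in }(0,\infty),\\
&u'(0)=0,\qquad \lim_{r\to\infty}r^{-\theta/2}u(r)=0.
\end{aligned}
\right.
\end{equation}
We begin with existence.

\begin{Thm}\label{T1}
Let (Vab) and (V1) hold, and let $\delta\geq0$. Then \eqref{Pd} has a positive radial solution. The positive radial solutions of \eqref{Pd} are exactly the solutions of \eqref{P3}, and they satisfy $u(r)e^{\tau r^2}\to0$ as $r\to\infty$ for every $\tau<\frac12$.
\end{Thm}

The main result is \cite[Theorem 1.2]{ZZ}.

\begin{Thm}\label{T2}
Let (Vab), (V1) and (V2) hold. There exists $\delta_0>0$ such that \eqref{P3} has exactly one solution whenever $0\leq\delta\leq\delta_0$. In particular, \eqref{Pd} then has exactly one positive solution in the space $H^1_r(\R^N)$ of radial $H^1$ functions.
\end{Thm}

The proof also gives the following statement. For $\delta=0$, it is the radial part of \cite[Theorem 1.4]{ZZ}.

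\begin{Thm}\label{T3}
Let $u$ be the solution in Theorem \ref{T2}. If $\psi\in H^1_r(\R^N)$ solves $-\Delta\psi+V_\delta\psi=B(\log u^2+2)\psi$, then $\psi=0$.
\end{Thm}

Here is the idea for $\delta=0$. Put $v=r^{(N-1)/2}u$, $p=-v'/v$ and $h=p'-1$. Differentiating the Riccati equation for $p$ removes the logarithm and leaves
\[
(v^2h)'=-G'v^2.
\]
Since $v$ vanishes at $0$ and decays at infinity, this forces $h>0$. For two solutions, $y=p_1-p_2$ satisfies
\[
(v_1^2y')'=2h_2v_1^2\,y,\qquad y(0)=0,
\]
and the maximum principle gives $y=0$.

\begin{Rek}
We describe what is taken from earlier work and what is saved.
\begin{enumerate}
\item[\rm(i)] The substitution $u\mapsto v$ and the energy $v^2h$ come from \cite{ZZ}, where the energy is written in another form. The function $v_1^2y'$ is a comparison function of the kind used in \cite{KT,BO,ZZ}. For power nonlinearities, Shioji and Watanabe \cite{SW1,SW2} showed that a nonnegative energy makes the quotient of two solutions monotone, so that shooting can be avoided; see also \cite{Fu}. Theirs is the method closest to ours.
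\item[\rm(ii)] The additional observation here is that, for the logarithm, the energy divided by $v^2$ is $-(\log v)''-1$. Its sign therefore follows from convexity, and the comparison identity becomes a linear equation for $y$. We never evaluate the energy or the comparison function at the singular origin, and we never solve an initial value problem. The blow-up analysis for large $u(0)$, the construction of two solutions crossing once, and the variational argument for nondegeneracy in \cite{ZZ} all become unnecessary.
\item[\rm(iii)] The mechanism is that of the spectral gap estimates of Brascamp--Lieb \cite{BL} and Bakry--\'Emery \cite{BE}. Formally, $\log(v_2/v_1)$ is an eigenfunction with eigenvalue $2$ for the weight $v_1v_2$, while $-(\log v_1v_2)''>2$. We do not use these estimates.
\end{enumerate}
\end{Rek}

Section \ref{sec2} proves Theorem \ref{T1}, Section \ref{sec3} proves Theorem \ref{T2}, and Section \ref{sec4} proves Theorem \ref{T3}. The Appendix verifies that $h$ remains positive for small $\delta>0$. Apart from Sobolev embeddings, interior $L^p$ estimates and Osgood's lemma, everything is proved here. The results of \cite{ZZ} on nonradial functions and on the power-law limit are not discussed.

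\section{Existence and decay estimate}\label{sec2}

In this section we use only (Vab) and (V1), and $\delta\geq0$ is arbitrary. We need two standard facts. The first is the inequality of Strauss \cite{St}: for $u\in H^1_r(\R^N)$ and $r>0$,
\begin{equation}\label{strauss}
r^{N-1}u(r)^2\leq2\int_r^\infty|uu'|\,\xi^{N-1}\,\d\xi\leq C\|u\|_2\|\nabla u\|_2.
\end{equation}
The second is that, for $u\in H^1_{loc}(\R^N)$,
\begin{equation}\label{reg}
|\Delta u|\leq c(x)(1+|u|),\ \ c\in L^q_{loc}(\R^N)\quad\Longrightarrow\quad u\in W^{2,q}_{loc}(\R^N)\subset C^1(\R^N).
\end{equation}
Indeed, if $u\in L^s_{loc}$ with $s\geq2$, the $L^p$ estimates \cite[Chapter 9]{GT} and the Sobolev embedding lower $1/s$ by the fixed amount $2/N-1/q$. So $u$ is locally bounded after finitely many steps.

The first part of the next lemma is the Osgood argument of \cite{ZZ}, applied at an arbitrary zero.

\begin{Lem}\label{pos}
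{\rm(i)} Let $u\in C^1([0,\infty))\cap C^2((0,\infty))$ satisfy the differential equation in \eqref{P3}, with $u'(0)=0$, $u\geq0$ and $u\not\equiv0$. Then $u>0$ on $[0,\infty)$.

{\rm(ii)} Every nontrivial nonnegative radial solution of \eqref{Pd} solves \eqref{P3}.
\end{Lem}

\begin{proof}
(i) If $u(s)=0$, then $u'(s)=0$, and so
\[
u'(r)=r^{1-N}\int_s^r\xi^{N-1}(V_\delta u-Bu\log u^2)\,\d\xi.
\]
The quantity $r^{1-N}\int_s^r\xi^{N-1}(|V_\delta|+B)\,\d\xi$ is bounded for $r$ near $s$. When $s=0$, this follows from H\"older's inequality and $V\in L^N_{loc}(\R^N)$. Let $m(\rho)$ be the maximum of $u(r)$ for $|r-s|\leq\rho$. On $(0,e^{-1})$ the function $x|\log x|$ is increasing and exceeds $x$. Hence $m(\rho)\leq C\int_0^\rho m|\log m|$ for small $\rho$. Since $\int_0^{1/e}\d x/(x|\log x|)=\infty$, Osgood's lemma gives $m=0$ near $0$. The zero set of $u$ is thus open and closed, so it is empty.

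(ii) Apply \eqref{reg} with $c=|V_\delta|+2B(1+\log^+u)$. Then $u\in C^1(\R^N)$ and $u'(0)=0$, and the equation gives $u\in C^2((0,\infty))$. Positivity follows from (i). The condition at infinity follows from \eqref{strauss} and $\theta>1-N$.
\end{proof}

As in \cite{ZZ}, we use \eqref{strauss} to offset the repulsion. Here we insert it directly into the logarithm.

\begin{Pro}\label{exist}
Problem \eqref{Pd} has a nontrivial nonnegative radial solution.
\end{Pro}

\begin{proof}
Set $U=V_\delta+(N-1)B\log r$. Then $U\to+\infty$ as $r\to\infty$, and $U^-$ is a compactly supported function in $L^N(\R^N)$. On $H^1_r(\R^N)$ define $M(u)=\int Bu^2$ and
\[
\mathcal J(u)=\int\big(|\nabla u|^2+V_\delta u^2-Bu^2\log u^2\big)=\int\big(|\nabla u|^2+Uu^2-Bu^2\log(r^{N-1}u^2)\big).
\]
If $M(u)=1$, then $\|u\|_2\leq1$. The Sobolev inequality for $u^2$, and then \eqref{strauss}, give
\begin{gather*}
\int U^-u^2\leq\|U^-\|_N\|u^2\|_{\frac N{N-1}}\leq C\|\nabla(u^2)\|_1\leq C\|\nabla u\|_2,\\
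\int Bu^2\log(r^{N-1}u^2)\leq\log(C\|\nabla u\|_2)\leq C\|\nabla u\|_2.
\end{gather*}
So $\mathcal J$ is well defined with values in $(-\infty,+\infty]$, it is finite on radial test functions, and
\[
\mathcal J(u)\geq\|\nabla u\|_2^2-C\|\nabla u\|_2+\int U^+u^2\qquad\mbox{if }M(u)=1.
\]
Let $u_n\geq0$ be a minimizing sequence for $\lambda:=\inf_{M=1}\mathcal J$. Then $\|u_n\|_{H^1}$ and $\int U^+u_n^2$ are bounded. Since $U\to+\infty$, a subsequence converges to some $u\geq0$ weakly in $H^1$, almost everywhere, in $L^2(\R^N)$ and in $L^{2N/(N-1)}_{loc}$. Thus $M(u)=1$ and $\int U^-u_n^2\to\int U^-u^2$. By \eqref{strauss}, $r^{N-1}u_n^2\leq A$ for some constant $A$. Fatou's lemma, applied to $U^+u_n^2\geq0$ and to $-Bu_n^2\log(r^{N-1}u_n^2/A)\geq0$, shows that $\mathcal J(u)=\lambda$.

By scaling, $\mathcal J(w)\geq M(w)(\lambda-\log M(w))$ for all $w\neq0$, with equality at $w=u$. Take $w=u+s\varphi$, where $\varphi$ is a radial test function, and differentiate at $s=0$. This is allowed because $x^2\log x^2$ is $C^1$ with derivative $O(1+x^2)$. We obtain
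\[
-\Delta u+V_\delta u=Bu\log u^2+\lambda Bu.
\]
Hence $e^{\lambda/2}u$ solves \eqref{Pd}.
\end{proof}

We now pass to the Liouville normal form. For a solution $u$ of \eqref{P3}, set
\[
t=\int_0^rB^{1/2},\qquad g=B^{-1/4},\qquad v(t)=g^{-1}r^{\frac{N-1}2}u(r).
\]
Dots denote derivatives in $t$, and primes denote derivatives in $r$. With $w=r^{(N-1)/2}u$, we have $\dot v=gw'-g'w$ and $\ddot v=g^2(gw''-g''w)$. Therefore
\begin{equation}\label{v}
\ddot v=(H-\log v^2)v,\quad v>0\quad\mbox{in }(0,\infty),\qquad v(0^+)=0,
\end{equation}
where
\begin{equation}\label{H}
H(t)=G_\delta(r):=\frac1B\Big(V_\delta+\frac{(N-1)(N-3)}{4r^2}\Big)-g^3g''+\frac12\log B+(N-1)\log r.
\end{equation}
Note that $H\in C^1((0,\infty))$, so $v\in C^3((0,\infty))$. For large $r$, the difference $t-r$ is constant and $G_\delta=G$; in particular $H\to+\infty$. If $\delta=0$, then $t=r$ and $H=G$.

\begin{Lem}\label{decay}
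The functions $v$ and $\dot v$ tend to $0$ at infinity, and $v$, $\dot v$, $\ddot v$ are integrable near infinity. Moreover, $v(t)\leq e^{-(t-T)^2/2}$ on $[T,\infty)$ for some $T$.
\end{Lem}

\begin{proof}
As $r\to\infty$,
\[
H-\log v^2=(V-\theta\log r)-\log(r^{-\theta}u^2)+o(1)\to+\infty.
\]
So $\ddot v\geq v$ on some $[T,\infty)$, and $e^{-t}(\dot v+v)$ is nondecreasing there. If it were positive at some point, $v$ would grow exponentially, contrary to \eqref{P3}. Hence $\dot v\leq-v$, and $v$ is convex and decreases exponentially to $0$. This proves the first sentence.

Enlarge $T$ so that $H\geq0$ and $f:=-\log v^2>0$ on $[T,\infty)$. The function $\dot v^2-v^2f-v^2$ has derivative $2Hv\dot v\leq0$ and limit $0$, so it is nonnegative. Thus $\dot f=-2\dot v/v\geq2\sqrt f$, and $\sqrt f\geq t-T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{decay}, every solution of \eqref{P3} has the stated decay and lies in $H^1_r(\R^N)$. Being $C^1$ at the origin, it solves \eqref{Pd}. Lemma \ref{pos}(ii) gives the converse, and Proposition \ref{exist} gives existence.
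\end{proof}

\section{Uniqueness}\label{sec3}

\subsection{Log-concavity of solutions}

For a solution of \eqref{P3}, put
\[
p=-\frac{\dot v}{v},\qquad h=\dot p-1=-\frac{\d^2}{\d t^2}\Big(\log v+\frac{t^2}2\Big),\qquad E=v^2h=\dot v^2-v\ddot v-v^2.
\]
Equation \eqref{v} becomes
\begin{equation}\label{ric}
\dot p=p^2-H+\log v^2.
\end{equation}
One more differentiation gives
\begin{equation}\label{h}
\dot h=2ph-\dot H,\qquad\mbox{that is,}\qquad\dot E=-\dot Hv^2.
\end{equation}

\begin{Lem}\label{sign}
{\rm(i)} If $\dot H\leq0$ in $(0,\tau)$, then $E(\tau)>0$.

{\rm(ii)} If $\dot H\geq0$ in $(\tau,\infty)$, where $\tau>0$, then $E(\tau)>0$ and $E(t)\to0$ as $t\to\infty$.
\end{Lem}

\begin{proof}
(i) If $E(\tau)\leq0$, then $E\leq0$ in $(0,\tau)$ by \eqref{h}. So $\log v+t^2/2$ is convex in $(0,\tau)$, and hence bounded below there. This contradicts $v(0^+)=0$.

(ii) By Lemma \ref{decay}, $E=\dot v^2-v\ddot v-v^2$ is integrable near infinity. By \eqref{h}, it is nonincreasing on $[\tau,\infty)$, so it tends to $0$. It is not constant there, because $H\to+\infty$. Hence $E(\tau)>0$.
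\end{proof}

\begin{Pro}\label{concave}
Let (Vab), (V1) and (V2) hold. There exists $\delta_0>0$ such that, for $0\leq\delta\leq\delta_0$, every solution of \eqref{P3} satisfies $h>0$ in $(0,\infty)$ and $v^2h\to0$ as $t\to\infty$.
\end{Pro}

\begin{proof}
Let $r_0=0$ if $N\leq3$, and let $r_0$ be the zero of $G'$ if $N\geq4$. By (V2) and $G\to+\infty$, the function $G'(r)$ has the sign of $r-r_0$. When $\delta=0$ we have $H=G$, so Lemma \ref{sign} applies at every $\tau>0$. Small $\delta>0$ is treated in the Appendix.
\end{proof}

\subsection{Comparison of two solutions}

We use the maximum principle in the following form.

\begin{Lem}\label{mp}
Let $y\in C^2((0,\infty))$ satisfy $(v^2\dot y)^{\textstyle\cdot}=ky$ with $v,k>0$, and let $y(0^+)=0$. If $y$ is positive somewhere, then there is $c>0$ such that $y\geq c$ and $v^2\dot y\geq c$ for all large $t$.
\end{Lem}

\begin{proof}
Since $y(0^+)=0$, there is $\tau$ with $y(\tau)>0$ and $\dot y(\tau)>0$. To the right of $\tau$, as long as $y>0$, the function $v^2\dot y$ increases, and hence so does $y$. Thus both increase on all of $[\tau,\infty)$.
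\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Take $\delta_0$ from Proposition \ref{concave}. In view of Theorem \ref{T1}, it remains to show that any two solutions $u_1,u_2$ of \eqref{P3} coincide. Set
\[
y=p_1-p_2=B^{-1/2}\Big(\frac{u_2'}{u_2}-\frac{u_1'}{u_1}\Big).
\]
Then $y(0^+)=0$, because $u_i'(0)=0$ and $u_i(0)>0$ by Lemma \ref{pos}(i). Also $\dot y=h_1-h_2$, so \eqref{h} gives $\ddot y=2p_1h_1-2p_2h_2=2p_1\dot y+2h_2y$. Equivalently,
\begin{equation}\label{y}
(v_1^2\dot y)^{\textstyle\cdot}=2h_2v_1^2\,y.
\end{equation}
By Proposition \ref{concave}, $h_2>0$ and
\[
v_1^2\dot y=v_1^2(h_1-h_2)<v_1^2h_1\to0\quad\mbox{as }t\to\infty.
\]
Lemma \ref{mp} therefore gives $y\leq0$. Exchanging the two solutions, we find $p_1=p_2$. Then $v_1=v_2$ by \eqref{ric}.
\end{proof}

\begin{Rek}
For $\delta=0$, the proof uses (V2) only to know that $G$ is nonincreasing on $(0,r_0)$ and nondecreasing on $(r_0,\infty)$ for some $r_0\geq0$.
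\end{Rek}

\section{Nondegeneracy}\label{sec4}

\begin{proof}[Proof of Theorem \ref{T3}]
Since $u$ is continuous and positive, \eqref{reg} applies to $\psi$. So $\psi\in C^1(\R^N)$, $\psi'(0)=0$ and $\psi\in C^2((0,\infty))$. Regard $z=\psi/u$ as a function of $t$. Then $\dot z(0^+)=0$, and $vz=g^{-1}r^{(N-1)/2}\psi$ is bounded by \eqref{strauss}. The computation that led to \eqref{v} gives $(vz)^{\textstyle\cdot\cdot}=(H-\log v^2-2)vz$, that is,
\begin{equation}\label{z}
\ddot z=2p\dot z-2z.
\end{equation}
Differentiating, we see that $y=\dot z$ satisfies $(v^2\dot y)^{\textstyle\cdot}=2hv^2y$. This is \eqref{y} with $v_1=v_2=v$.

Suppose that $y$ is positive somewhere. By Proposition \ref{concave} and Lemma \ref{mp}, for large $t$ we have
\[
\dot z\geq c,\qquad\ddot z\geq cv^{-2}\geq c_1z^2,
\]
with $c,c_1>0$; the last inequality holds because $vz$ is bounded. So $z\to+\infty$, and $\dot z^2-\frac23c_1z^3$ is eventually nondecreasing. It follows that $\dot z\geq c_2z^{3/2}$ for large $t$, with $c_2>0$. This forces $z$ to blow up at a finite $t$, which is impossible.

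Hence $y\leq0$. The same argument applies to $-\psi$, so $y=0$. Now \eqref{z} gives $z=0$.
\end{proof}

\appendix
\section{Appendix}

Here we prove Proposition \ref{concave} for small $\delta\in(0,1]$. The number $r_0$ is as in Section \ref{sec3}, and all smallness conditions on $\delta$ depend only on $N$, $V$, $a$ and $b$.

\begin{proof}[Completion of the proof of Proposition \ref{concave}]
\textbf{Step 1.} We determine the sign of $\dot H=B^{-1/2}G_\delta'(r)$. Since $r\leq t\leq r+C\delta$ and $b\in C^3$, formula \eqref{H} shows that
\begin{equation}\label{conv}
\dot H\to G'\quad\mbox{locally uniformly in $(0,\infty)$ as }\delta\to0.
\end{equation}
Beyond the supports of $a$ and $b$, we have $G_\delta'=G'$. Near $0$, where $b=1$,
\[
(1+\delta)G_\delta'=G'+\delta\Big(a'+\frac{N-1}r\Big),
\]
and the bracket is positive and $O(1/r)$. By (V2), on an interval $(0,\rho)$ independent of $\delta$, the function $G_\delta'$ is therefore positive if $N\leq3$ and negative if $N\geq4$. On the remaining compact range we use \eqref{conv}.

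If $N\leq3$, we conclude that $\dot H>0$ in $(0,\infty)$ for small $\delta$, and Lemma \ref{sign}(ii) finishes the proof. If $N\geq4$, let $I=[r_0-\e,r_0+\e]$ with $0<\e<r_0$. For small $\delta$, we conclude that $\dot H<0$ to the left of $I$ and $\dot H>0$ to the right of $I$. By Lemma \ref{sign}, $E\to0$ at infinity, and $E>0$ outside the interior of $I$.

\medskip\noindent
\textbf{Step 2.} Let $N\geq4$. We show that $E$ has no zero in $I$. Put $d=\min\{1,r_0/2\}$. The integrals $\int_J|G'|$, over intervals $J\subset[r_0-\frac32d,r_0+\frac32d]$ of length $d$, have a positive lower bound. By \eqref{conv}, we can choose first $\e<d/2$ and then $\delta$ so small that $\eta:=\int_I|\dot H|$ satisfies
\begin{equation}\label{eta}
2e^2\eta<\min\Big\{1,\int_J|\dot H|\Big\}
\end{equation}
for every interval $J$ of length $d$ with an endpoint in $I$.

Suppose that $E$ vanishes somewhere in $I$, and let $m=v(s)^2=\max_Iv^2$, where $s\in I$. By \eqref{h}, the variation of $E$ on $I$ is at most $\eta m$. So $E\leq\eta m$ on $I$, and the values of $E$ at the two endpoints add up to at most $\eta m$. Outside $I$, the function $E$ is positive and decreases away from $I$. Hence
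\begin{equation}\label{var}
E\leq\eta m\quad\mbox{in }(0,\infty),\qquad\int_0^\infty|\dot H|v^2=\int_0^\infty|\dot E|\leq2\eta m.
\end{equation}
Take $J=[s,s+d]$ if $\dot v(s)\geq0$, and $J=[s-d,s]$ otherwise. Wherever $v^2\geq e^{-2}m$, we have $h\leq e^2\eta<1$, and so $(\log v)^{\textstyle\cdot\cdot}=-1-h>-2$. Move along $J$ away from $s$. As long as $v^2\geq e^{-2}m$, we get
\[
v(t)^2>me^{-2(t-s)^2}\geq e^{-2}m\qquad(t\neq s).
\]
By continuity, $v^2\geq e^{-2}m$ on all of $J$. Now \eqref{var} gives $\int_J|\dot H|\leq2e^2\eta$, which contradicts \eqref{eta}.
\end{proof}

\begin{Rek}
The proof of \cite[Lemma 3.1]{ZZ} uses that $G_\delta'$ has a single zero when $N\geq4$ and $\delta$ is small. This holds for $b\in C^4$, and then Step 2 can be omitted. Under (Vab) alone it can fail. Take $a=0$ and $b=x^{13/2}(2+\sin x^{-1})$ near $r_0$, where $x=|r-r_0|$. Then $G_\delta'=\pm\frac\delta4x^{1/2}\cos x^{-1}+O(x)$ has infinitely many zeros for every $\delta>0$. Step 2 shows that the theorem is nevertheless true as stated.
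\end{Rek}

\end{document}
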